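\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\spt}{\mathtt{sp}}
\newcommand{\Dsp}{\mathcal{D}_{\mathtt{sp}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\plog}{\operatorname{polylog}}

\title{Exactly Balanced Spanning Tree Distributions Have\\ Separation Fairness for Any Number of Districts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Audits of redistricting plans often compare a plan with samples from the balanced spanning tree distribution. Chen, Munagala and Sankar asked whether this distribution keeps every pair of adjacent precincts together with constant probability. They proved this on grids for two districts with a softened balance constraint, and left exact balance and larger numbers of districts open.

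We resolve both questions on square grids, with bounds that do not depend on the number of districts. If the districts have exactly $s$ vertices, then every edge is cut with probability $O(s^{-c})$ for an absolute constant $c>0$. We also determine the local law: around any interior point, the underlying forest is polynomially close in total variation to the uniform spanning tree of $\Z^2$.

The proof has two main parts. The first is a surgery that moves a given box into a single district while keeping all populations exact. The second shows that a spanning forest conditioned on its boundary connections is nearly translation invariant. It uses Markov's inequality for polynomials.
\end{abstract}

\section{Introduction}

A common test for gerrymandering draws many random redistricting plans and asks whether the enacted plan is an outlier among them. The test is only as neutral as the distribution behind it. A distribution that almost always placed a boundary through some neighborhood would treat the cracking of that neighborhood as normal. We show that on grids the standard distribution has no such defect, however many districts are drawn.

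\subsection{Redistricting Plans and the Spanning Tree Distribution}

A state is modeled by a graph whose vertices are precincts of unit population. A plan $P$ is a partition into $k$ connected districts. Its score $\spt(P)$ is the product of the numbers of spanning trees of the districts. Given sizes $\mathbf{s}=(s_1,\dots,s_k)$, the distribution $\Dsp(\mathbf s)$ chooses a plan whose districts have these sizes, in some order, with probability proportional to $\spt(P)$. Equal sizes give the \emph{exactly balanced} spanning tree distribution.

We call a spanning forest \emph{balanced} if its components have sizes $\mathbf s$. The components of a uniformly random balanced forest have law $\Dsp(\mathbf s)$.

\subsection{Separation Fairness and Our Result}

\begin{definition}[\cite{CMS}]
A distribution on plans is \emph{$\alpha$-fair} if the endpoints of each edge lie in a common district with probability at least $\alpha$.
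\end{definition}

Chen, Munagala and Sankar \cite{CMS} proved $\alpha$-fairness on grids for a small constant $\alpha$, when $k=2$ and imbalance is penalized exponentially rather than forbidden. They asked about exact balance and about larger $k$.

\paragraph{Main Result.} Let $G$ be the $m\times n$ grid with $n\le m$, and let $s_1,\dots,s_k\in[s,2s]$ be integers with sum $mn$. We assume throughout that $m\le 5n$ or $n\ge s^{0.51}$. In particular, square grids are covered for every $k$.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that, under $\Dsp(\mathbf s)$, every edge of $G$ is cut with probability at most $Cs^{-c}$.
\end{theorem}

Thus the distribution is $(1-Cs^{-c})$-fair. The number $k$ is unrestricted: it may be bounded, or proportional to the number of precincts. Edges at the sides and corners of the grid are included. The rate is optimal up to the value of $c$, because for $k\ge2$ every plan cuts an $\Omega(s^{-1/2})$ fraction of the edges.

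By conditioning on the sizes, the theorem also covers any population tolerance up to $\pm1/3$, with any weighting of the sizes in that range. By a union bound, each community of diameter at most $s^{c/4}$ is kept whole with probability $1-O(s^{-c/2})$.

Our second result says that the balance constraint is locally invisible.

\begin{theorem}\label{thm:local}
Let $z$ be at distance at least $s^{1/10000}$ from the boundary of $G$. Within distance $s^c$ of $z$, a uniform balanced forest and the uniform spanning tree of $\Z^2$ have laws at total variation distance at most $Cs^{-c}$.
\end{theorem}

The proofs give $c=10^{-7}$. We have not tried to optimize this value.

\paragraph{Connection to ReCom.} A heuristic in \cite{CMS} suggests fairness $\Omega(1/k)$ for the ReCom chain \cite{DDS}. The reversible version of ReCom \cite{CDRR} has the balanced spanning tree distribution as a stationary law. Under that law, Theorem~\ref{thm:main} gives fairness close to $1$ with no loss in $k$. We make no claim about mixing times or about the non-reversible chain.

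\paragraph{Technical Contribution.} For fixed $k$, balance has polynomial probability \cite{CPT}, so one can hope to transfer estimates from the uniform spanning tree. For large $k$ the available bounds decay exponentially in $k$, and such a transfer gives no information about a single edge. We proceed in three steps.

First, we retile a neighborhood of a given box so that the box lies in one district and all sizes remain exact (Theorem~\ref{thm:absorb}). The number of edges changed is much smaller than the logarithmic cost of the irregularities that the retiling removes. A Peierls argument then compares the local law with a uniform spanning tree. The loss is a factor $\exp(s^{\epsilon})$ for a tiny $\epsilon$, independent of $k$.

Second, we use leaves on district boundaries to absorb changes of population. This removes the size constraints from a small box. What remains there is a uniform forest with prescribed connections between a few boundary vertices.

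The factor $\exp(s^\epsilon)$ is still enormous, and it controls only averages over many locations. The third step turns averages into pointwise bounds (Theorem~\ref{thm:smooth}). The probability of a local event is, as a function of its location, very close to a polynomial whose degree is roughly a power of the \emph{logarithm} of that factor. A bounded polynomial of low degree varies slowly.

\subsection{Related Work}

\paragraph{Redistricting as Ensembles.} Cannon, Pegden and Tucker-Foltz \cite{CPT} proved the conjecture of \cite{CLLV} that a polynomial fraction of the $k$-component forests of a grid are balanced when $k$ is fixed. More recent work gives faster splitting \cite{CPPT}, a new balanced chain \cite{BUD}, and bad instances for ReCom \cite{Gold}. The link between tree weights and total boundary length is studied in \cite{PT,Tapp}. It does not control individual edges.

\paragraph{Separation Fairness.} The closest result is that of \cite{CMS}, which uses a bounded modification near the edge. That paper also shows that such a modification cannot always preserve exact balance. We know of no earlier per-edge bound that is uniform in $k$.

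\paragraph{Borrowed Ideas.} Our first step is modeled on the screening arguments used for Coulomb gases \cite{AS}. The quadratic cost of many crossings goes back to \cite{ABNW}, and the use of many local patterns to \cite{Kesten}. Kenyon and Wilson \cite{KW} showed that connection probabilities of planar forests are polynomials in the response matrix; see also \cite{Fomin}. Lemma~\ref{lem:invert} is a version of this fact with coefficient bounds. The way we apply Markov's inequality is familiar from the polynomial method \cite{NS}.

\section{Preliminaries}

Let $V=\{0,\dots,m-1\}\times\{0,\dots,n-1\}$ be the vertex set of $G$. Distances and diameters are in $\ell^\infty$, and $B(x,r)$ is the set of vertices of $V$ within distance $r$ of $x$. The words \emph{connected} and \emph{adjacent} refer to $G$ unless a forest is named. A vertex is \emph{even} if its coordinate sum is even.

We may assume that $s$ is large. The letters $C,c$ denote absolute constants that change from line to line, and $\plog$ means $(\log s)^C$. Let $w$ be a power of two within a factor $2$ of $\sqrt s/\log^2s$, and put
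\[
\Lambda=s^{10^{-12}},\qquad L=\Lambda^{30},\qquad d=\Lambda^2L^2,\qquad \ell=Lw,\qquad W=\Lambda^{27}w,\qquad K=\log^3 s .
\]
We ignore rounding of these quantities. Every district has diameter at least $\sqrt s-1\gg w$.

\subsection{Standard Tools}

We write UST for uniform spanning tree. We use Wilson's algorithm, planar duality, Kirchhoff's formula, Rayleigh monotonicity, and the following facts.

\paragraph{Domination \cite[Chapters 4 and 10]{LP}.} Identifying vertices stochastically decreases the UST on the remaining edges. In particular, given the edges of a UST outside a connected subgraph $B$, its edges in $B$ are dominated by the UST of $B$.

\paragraph{Random walk \cite{LL}.} A walk on $\Z^2$ started next to a connected set of diameter at least $t$ travels distance $t$ without hitting that set with probability $O(t^{-1/2})$. This is Beurling's estimate. The potential kernel satisfies $\mathfrak a(x)=\frac2\pi\log(1+|x|)+O(1)$. A function that is harmonic and bounded by $M$ on a square of radius $r$ has first differences $O(M/r)$ at the center. Iterating, its differences of order $i\le cr$ are at most $M(Ci/r)^i$ on the concentric square of half the radius. These estimates hold at the sides of $G$ by reflection.

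\paragraph{All-minors matrix-tree theorem \cite{Chaiken}.} Let $\Delta$ be the Laplacian of a weighted graph, and let $I,J$ be vertex sets of equal size. Let $M(I,J)$ be the determinant of $\Delta$ with rows $I$ and columns $J$ deleted. Then $M(I,J)$ is the signed total weight of the spanning forests in which each tree contains exactly one vertex of $I$ and exactly one of $J$. The sign is that of the induced bijection $I\to J$, times a sign determined by the positions of $I$ and $J$.

\paragraph{$st$-numbering \cite{LEC}.} Suppose a graph is $2$-connected once an edge $xy$ is added. Then its vertices can be ordered from $x$ to $y$ so that every prefix and every suffix is connected.

\subsection{Estimates for the Uniform Spanning Tree}

Let $F$ be a forest. For a dyadic square $b$ of side at most $w/4$, let $3b$ and $5b$ be its concentric dilates. Let $j(b)$ be the maximum number of vertex-disjoint $F$-paths from $b$ to $V\setminus 3b$.

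A \emph{hugging pair} consists of two disjoint $F$-paths, one of which has at least $\Lambda d$ vertices within distance $11K$ of the other. A vertex $x$ is \emph{$\rho$-armed} if some $F$-path in $B(x,\rho)$ meets $B(x,\rho^{1/8})$ and has both ends at distance $\rho$ from $x$. A \emph{bare path} is a dual path through unit faces that crosses no edge of $F$ and no edge incident to an even leaf of $F$.

\begin{lemma}\label{lem:ust}
Let $F$ be the UST of a connected induced subgraph of $G$ that contains the box named in each item. The first three bounds hold conditionally on all edges outside that box.
\begin{enumerate}
\item[(a)] For the box $5b\cap V$ and $t>\Lambda$: $\Pr[j(b)\ge t]\le s^{-100}e^{-ct^2}$.
\item[(b)] The box $B(x,3w)$ contains a hugging pair with probability at most $s^{-100}e^{-d}$.
\item[(c)] For the box $B(x,\rho)$ with $\rho\le w$: $\Pr[x\text{ is $\rho$-armed}]\le C\rho^{-1/4}$.
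\item[(d)] For the box $B(x,5w)$: there is a bare path of diameter at least $t$ inside $B(x,w)$ with probability at most $Cw^2e^{-ct}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:ust}. The lemma applies inside the districts of a uniform balanced forest, since given the plan its trees are independent USTs.

\section{Separation Fairness of $\Dsp(\mathbf s)$ on a Grid}\label{sec:main}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:local} from two results, Theorems~\ref{thm:absorb} and~\ref{thm:smooth}. These are proved in Sections~\ref{sec:absorb} and~\ref{sec:smooth} respectively. Fix a vertex $z$, and let $F$ be a uniform balanced forest.

\subsection{Absorbing a Box into One District}

Divide the plane into $\ell\times\ell$ \emph{tiles}. Place them so that each side of $G$ is at distance at least $\ell/5$ from every parallel line of tile centers. We keep only the tiles that meet $V$. The \emph{energy} of a tile $\beta$ is
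\[
E(\beta)=\sum_b j(b)^2\,\mathbf 1[j(b)>\Lambda],
\]
summed over the dyadic squares of side at most $w/4$ whose lower left corner is in $\beta$. The tile is \emph{bad} if $E(\beta)>d$, or if $B(x,3w)$ contains a hugging pair for some $x\in\beta$. Otherwise it is \emph{good}.

The \emph{cluster} $\cC$ consists of the tile of $z$ and all bad tiles reachable from it through bad tiles, in steps of at most $10$ tiles. Put $N=|\cC|$ and $E^*=\sum_{\beta\in\cC}\max(E(\beta),d)$.

\begin{theorem}[Absorption]\label{thm:absorb}
There is a power of two $p=\Theta(w\log s)$, depending only on $s$, with the following property. For every balanced forest $F$ and every $y\in\Z^2$ there is a balanced forest $F^+$ such that:
\begin{enumerate}
\item $F$ and $F^+$ differ in at most $\plog\cdot E^*/\Lambda$ edges, all within distance $3s$ of $\cC$.
\item For each $x\in y+p\Z^2$ within distance $\ell$ of $\cC$, the box $B(x,5w)$ lies in one district of $F^+$, and $F^+$ contains all edges of $F$ in this box.
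\end{enumerate}
\end{theorem}

Call $F$ \emph{regular} if $\cC$ contains no bad tile.

\begin{proposition}\label{prop:regular}
$F$ is regular with probability at least $1-s^{-10}$.
\end{proposition}

\begin{proof}
Fix $\cC$, and fix a range $E\le E^*<2E$, where $E/(Nd)$ is a power of two. Suppose that $F$ is irregular and has these data.

A \emph{witness} is either a dyadic square with $j(b)>\Lambda$, of weight $j(b)^2$ and support $5b$, or a box $B(x,3w)$ containing a hugging pair, of weight $d$. Taking at most one witness of the second kind per tile, the bad tiles supply total weight at least $E/2$.

Sort the witnesses by kind, by side length, by a residue class that makes their supports disjoint, and by a shift $y\in w\Z^2/p\Z^2$ for which the support lies in a box of Theorem~\ref{thm:absorb}. There are $\plog$ classes, so one has weight at least $\omega=E/\plog$. Form $F^+$ with its shift. The witnesses are increasing events, so they persist in $F^+$, and each now lies inside one district.

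Each tile has at most $s^3$ possible witnesses, counting the possible weights. Apply Lemma~\ref{lem:ust}(a,b) given the plan, and take a union bound. The fraction of balanced forests having such a family is at most
\[
e^{-c\omega}(1+s^{-100})^{Ns^3}\le e^{N-c\omega}.
\]
The forest $F$ is recovered from $F^+$ by naming at most $t=\plog\cdot E/\Lambda$ out of $Ns^3$ edges. Since $t\ge N$, this can be done in at most $(eNs^3/t)^t\le s^{4t}$ ways. So the given data have probability at most $s^{4t}e^{N-c\omega}\le e^{-E/\Lambda}$. Now sum over $E\ge Nd$ and over the at most $C^N$ clusters of each size $N$.
\end{proof}

For regular $F$ we have $E^*=d$, and we form $F^+$ with $y=z$. Then $F^+$ differs from $F$ in at most $d$ edges. Hence, for any set $\mathcal A$ of regular forests,
\begin{equation}\label{eq:transfer}
\Pr[F\in\mathcal A]\le s^{Cd}\,\Pr[F\in\mathcal A^+],\qquad\text{where }\mathcal A^+=\{F_1^+:F_1\in\mathcal A\}.
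\end{equation}
Regularity also gives $j(b)\le\sqrt d$ for all dyadic squares near $z$. In particular, only $O(\sqrt d)$ districts meet $B(z,w+1)$.

\subsection{Removing the Balance Constraint}\label{sec:classes}

Fix a radius $r$ with $\frac14s^{1/10000}\le r\le s^{1/10}$. We now condition on most of $F$.

Root each district at its first vertex outside $B(z,w+1)$, in a fixed order of $V$. Give every other vertex an arrow toward its root. Let $\cL$ be the set of even leaves in $B(z,w)\setminus B(z,2r+2)$. No two of them are adjacent.

From each vertex outside $B(z,2r)$, follow the arrows until reaching a root or $B(z,r)$. The vertices of $B(z,r)$ so reached are the \emph{entrances}. Let $D$ consist of $B(z,r)$ and the vertices of $B(z,2r)$ that these paths do not visit. From each entrance, follow the arrows until the next step would leave $D$. The vertex reached is its \emph{exit}.

The \emph{class} of $F$ records:
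\begin{itemize}
\item the sets $\cL$ and $D$, and the arrows of all vertices outside $\cL\cup D$;
\item the exit of each entrance, and the arrows of the exits;
\item the size of the district of each root.
\end{itemize}
A \emph{member} of the class is a forest that agrees with the first two items. It \emph{fits} if it also has the recorded sizes. The sets of fitting members partition the balanced forests. A member is specified by two independent choices: an arbitrary arrow for each vertex of $\cL$, and acyclic arrows in $D$ that lead each entrance to its exit. Every vertex outside $\cL\cup D$ has the same root in all members.

We encode the second choice by a plane graph $H$. Call an edge from $D$ to $V\setminus D$ a \emph{stub}. Since $\Z^2\setminus D$ is connected, the stubs extend to disjoint curves ending on a large circle, and so they are cyclically ordered. Every entrance and exit has a stub. Break the cyclic order at these stubs, deleting them. Break it also at the part of the boundary of $G$ inside $B(z,r-1)$, if there is one. Join each remaining run of stubs to a new vertex. The graph $H$ consists of $G[D]$ and these runs.

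The \emph{nodes} of $H$ are the entrances, the exits and the new vertices. They lie on the outer face. A \emph{grove} is a spanning forest of $H$ in which each tree contains a node. Its \emph{type} is the induced partition of the nodes, which is noncrossing. The second choice above is exactly a grove of the type $\sigma$ that groups each exit with its entrances and leaves the new vertices single.

Let $Z_\sigma$ count the groves of type $\sigma$, and let $Z_0$ count those in which all nodes are single.

\begin{proposition}\label{prop:class}
With probability at least $1-s^{-5}$, the class of $F$ is \emph{typical}, meaning that:
\begin{enumerate}
\item $H$ has at most $d$ nodes, and $Z_\sigma\ge e^{-d^2}Z_0$;
\item given the class, each grove of type $\sigma$ has probability $(1+O(s^{-0.03}))/Z_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider only classes with a regular fitting member $F$. Distinct entrances are reached by disjoint paths from outside $B(z,2r)$, so there are $O(\sqrt d)$ nodes. Deleting the arrows of the entrances that are not exits shows that $Z_\sigma\le4^dZ_0$.

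\emph{Most classes have many fitting members.} Let $\Pi$ be the number of ways to choose the arrows on $\cL$. Make such a choice, choose a grove counted by $Z_0$, and omit the arrows of the exits. This gives a forest $F'$ that agrees with $F$ outside $B(z,w+1)$ and has at most $d$ fewer edges.

Let $A$ be the district of $F^+$ containing $B(z,5w)$. At least $|A|-1-2d$ edges of $F'$ lie in $A$. Complete them to a spanning tree of $A$, and use $F^+$ elsewhere. So $F'$ is within $3d$ edge changes of a balanced forest, all within distance $4s$ of $z$.

The class and the choices are recovered from $F'$ and a short list: the entrances, their exits, the arrows of the exits, and the roots and sizes of the districts meeting $B(z,w+1)$. There are $s^{O(d)}$ such lists. Therefore
\[
\sum_{\text{classes}}\Pi Z_0\le s^{Cd}\cdot\#\{\text{balanced forests}\}.
\]
Outside an event of probability $s^{Cd}e^{-d^2}$, the class thus has at least $e^{-d^2}\Pi Z_0$ fitting members. This gives item 1.

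\emph{There are many useful leaves.} If a regular $F$ has a bare path of diameter $d^3$ in $B(z,w)$, then $F^+$ has one of diameter $d^2/2$, since at most $d$ edges were added. By \eqref{eq:transfer} and Lemma~\ref{lem:ust}(d), this has probability at most $s^{-10}$. Assume it does not occur.

Say that two districts are \emph{linked} if at least $s^{0.49}$ vertices of $\cL$ have neighbors in both. We claim that the districts meeting $B(z,2r+1)$ lie in one component of the link graph. If not, color one such component black and all other districts white. Some edge of $B(z,2r+1)$ is then bichromatic. It is crossed by a dual cycle of bichromatic edges. This cycle separates two whole districts, so it leaves $B(z,w/2)$. It therefore passes at least $cw/d^3$ vertices of $\cL$ that have neighbors of both colors. At most $d^2$ pairs of districts are involved, so some black district is linked to a white one. This is a contradiction.

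\emph{The leaves absorb small changes of size.} Choose the arrows on $\cL$ uniformly. Let $\Phi(v)$ be the probability that the numbers of these leaves joining the districts form the vector $v$. A grove $\Gamma$ extends to $\Pi\,\Phi(v_\Gamma)$ fitting members, where $v_\Gamma$ is the vector that it requires. Some grove has $\Phi(v_\Gamma)\ge e^{-d^2}4^{-d}\ge e^{-2d^2}$. By the claim, any two vectors $v_\Gamma$ differ by $O(dr^2)\le s^{0.21}$ unit transfers between linked districts.

Let $v'$ arise from $v$ by a unit transfer from $A$ to a linked district $A'$. Let $M_{AA'}$ count the ways to redirect one arrow of $\cL$ from $A$ to $A'$. Counting these moves from both ends gives
\[
\E[M_{AA'};\,v]=\E[M_{A'A};\,v'] .
\]
Both variables are sums of $O(\mu)$ independent bounded terms, with the same mean
\[
\mu=\sum_{x\in\cL}\frac{\deg_A(x)\deg_{A'}(x)}{\deg(x)}\ge \frac{s^{0.49}}4 .
\]
By Hoeffding's inequality, each is $\mu+O(d\sqrt\mu)$ outside probability $e^{-10d^2}$. So whenever $\Phi(v)\ge e^{-3d^2}$ we have $\Phi(v')/\Phi(v)=1+O(d/\sqrt\mu)$. Multiplying over at most $s^{0.21}$ transfers gives item 2.
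\end{proof}

\subsection{Slow Variation Implies Theorems~\ref{thm:main} and~\ref{thm:local}}

Let $\Gamma$ be a uniform grove of type $\sigma$ in a typical class. Its \emph{skeleton} $\Sigma$ is the union of the nodes and of the paths of $\Gamma$ between nodes. Given $\Sigma$, the rest of $\Gamma$ is the UST of $H$ with $\Sigma$ wired.

Let $g_0$ and $g_\Sigma$ be the inverse Laplacians of $H$ with zero boundary values on the nodes and on $\Sigma$ respectively. For an edge $f$, let $R_0(f)$ and $R_\Sigma(f)$ be the corresponding effective resistances. We have $0\le g_\Sigma\le g_0\le C\log s$. On $B(z,r/2)$,
\begin{equation}\label{eq:green}
g_0(x,y)=-\tfrac14\sum_{y^*}\mathfrak a(x-y^*)+u(x,y).
\end{equation}
Here $y^*$ runs over $y$ and its mirror images in the sides of $G$ within distance $r$ of $z$. The function $u$ is $O(\log s)$ and, after reflection, is harmonic in each variable.

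Put $\rho=r^{1/40}$.

\begin{theorem}[Slow variation]\label{thm:smooth}
In each of the following two cases, $|\psi(t)-\psi(t')|\le Cr^{-1/4}$ for all integers $0\le t,t'\le\sqrt r$.
\begin{enumerate}
\item[(a)] $B(z,r)$ contains no boundary vertex of $G$, $z_t=z+(t,0)$, and $\psi(t)=\Pr[z_t\text{ is $\rho$-armed in }\Gamma]$.
\item[(b)] $z$ is on a side of $G$, $z_t$ is $t$ steps along that side toward its farther end, $f_t=z_tz_{t+1}$, and $\psi(t)=\E[R_0(f_t)-R_\Sigma(f_t)]$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:local}]
Write $\Pr'$ and $\E'$ for the experiment that samples the class of $F$, discards it if it is not typical, and then samples a uniform $\Gamma$. By Proposition~\ref{prop:class}, it suffices to work with $\Pr'$.

\emph{Averages.} In either case of Theorem~\ref{thm:smooth}, let $T$ be the set of multiples of $3\rho$ in $[0,\sqrt r]$. The boxes $B(z_t,\rho)$, $t\in T$, are disjoint. By Lemma~\ref{lem:ust}(c), if they lie in one district, then the number of armed $z_t$ exceeds $C\rho^{-1/4}|T|$ with probability at most $\exp(-r^{0.4})$. Being armed is increasing, and $r^{0.4}\gg d\log s$. So \eqref{eq:transfer} and Proposition~\ref{prop:regular} give
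\begin{equation}\label{eq:average}
\frac1{|T|}\sum_{t\in T}{\Pr}'[z_t\text{ is $\rho$-armed}]\le C\rho^{-1/4}.
\end{equation}
If $z_t$ is not armed, then $\Sigma$ avoids $B(z_t,\rho^{1/8})$, because no node lies in $B(z,r-1)$.

\emph{Interior points.} Put $r_0=s^{1/10000}$. Let $z$ be at distance at least $r_0/2$ from the boundary, and take $r=r_0/4$. By \eqref{eq:average} and Theorem~\ref{thm:smooth}(a),
\begin{equation}\label{eq:bulk}
{\Pr}'[\Sigma\text{ meets }B(z,\rho^{1/8})]\le C\rho^{-1/4}.
\end{equation}

\emph{Boundary points.} Let $z$ be on the boundary, and take $r=s^{1/10}$. The kernel $A=g_0-g_\Sigma$ is positive semidefinite, and it is harmonic in each variable off $\Sigma$. Its quadratic form at $\delta_{z_t}-\delta_{z_{t+1}}$ equals $R_0(f_t)-R_\Sigma(f_t)\in[0,1]$. If $z_t$ is not armed, the difference estimate bounds this quantity by $C\rho^{-1/4}\log s$. By \eqref{eq:average} and Theorem~\ref{thm:smooth}(b),
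\[
\E'[R_0(f_t)-R_\Sigma(f_t)]\le C\rho^{-1/4}\log s\qquad\text{for every }t\le\sqrt r .
\]
Let $z'=z_{r_0^2}$ and $\chi=\delta_z-\delta_{z'}$. Cauchy--Schwarz gives $\E'A(\chi,\chi)\le Cr_0^4\rho^{-1/4}\log s$.

Suppose that $\Sigma$ contains a vertex $x\in B(z,r_0)$. Then \eqref{eq:green} gives $(g_0\chi)(x)\ge c\log s$. Indeed, the terms for $z$ and $z'$ contribute $\Omega(\log r_0)$. Each image of $z'$ is at least as far from $x$ as the corresponding image of $z$, and the contribution of $u$ is $o(1)$. Wiring $x$ alone therefore shows that
\[
A(\chi,\chi)\ge\frac{(g_0\chi)(x)^2}{g_0(x,x)}\ge c\log s .
\]
Since $r_0=r^{1/1000}$ and $\rho^{1/4}=r^{1/160}$, we conclude that
\begin{equation}\label{eq:side}
{\Pr}'[\Sigma\text{ meets }B(z,r_0)]\le Cr^{-1/500}.
\end{equation}

\emph{Conclusion.} Let $e$ be any edge, and put $\rho_1=(r_0/4)^{1/320}$. If $e$ is within $r_0/2$ of the boundary, use \eqref{eq:side} at the nearest boundary vertex. Otherwise use \eqref{eq:bulk} at an endpoint of $e$. In both cases, outside probability $O(\rho_1^{-2})$, the skeleton is at distance at least $\rho_1-1$ from $e$.

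Given such a skeleton, run Wilson's algorithm from one endpoint of $e$ and then from the other. By Beurling's estimate, the second walk hits the first branch before reaching $\Sigma$ with probability $1-O(\rho_1^{-1/2})$. The endpoints then lie in the same district. As $\rho_1^{1/2}\ge s^{10^{-7}}$, Theorem~\ref{thm:main} follows.

For Theorem~\ref{thm:local}, condition on a skeleton that avoids $B(z,\rho_1)$. Both $\Gamma$ and the UST of $\Z^2$ dominate the wired UST of this box. In all three measures, each edge of $B(z,\rho_1/2)$ has probability $\frac12+O(\rho_1^{-2}\log s)$. This follows from Kirchhoff's formula and the difference estimate, applied as in \eqref{eq:green}. Under monotone couplings, the three therefore agree on $B(z,s^c)$ outside probability $O(s^{2c}\rho_1^{-2}\log s)$. This is $O(s^{-c})$ for $c=10^{-7}$.
\end{proof}

\section{Translating Conditioned Forests: Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

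\subsection{Groves as Determinants}

Cut the cyclic order of the nodes to obtain a linear order, and number the nodes accordingly. List them first among the vertices. For a partition $\pi$, let $\min\pi$ and $\max\pi$ be the sets of block minima and block maxima.

\begin{lemma}\label{lem:invert}
Consider a weighted plane graph with $\nu$ nodes on its outer face. For each noncrossing $\sigma$, the total weight of groves of type $\sigma$ is
\[
Z_\sigma=\sum_{\pi\text{ noncrossing}}a_\pi\,M(\min\pi,\max\pi),
\]
where the $a_\pi$ depend only on $\sigma$ and $\sum|a_\pi|\le e^{C\nu^3}$. If every block of $\sigma$ meets a given initial segment of the nodes, then the same is true of every $\pi$ with $a_\pi\ne0$.
\end{lemma}

\begin{proof}
Let the \emph{span} of $\pi$ be the sum of $\max\pi$ minus the sum of $\min\pi$. By the all-minors theorem, $M(\min\sigma,\max\sigma)=\sum\pm Z_\pi$. The sum runs over the noncrossing $\pi$ in which each block contains exactly one element of $\min\sigma$ and exactly one of $\max\sigma$.

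Such a $\pi$ has span at least that of $\sigma$. Equality forces $\min\pi=\min\sigma$ and $\max\pi=\max\sigma$. These two sets determine a noncrossing partition, so then $\pi=\sigma$.

The system is therefore triangular with diagonal entries $\pm1$. It has at most $4^\nu$ unknowns and at most $\nu^2$ values of the span, so back substitution gives the bound. Finally, if $\min\sigma$ lies in an initial segment, then every block of every $\pi$ in the sum meets that segment. This property persists through the substitution.
\end{proof}

Let $\cN$ be the set of nodes of $H$. For $i\in\cN$, let $h_i$ be the harmonic function with boundary values $\mathbf 1_{\{i\}}$ on $\cN$. Let $\Xi$ be the Schur complement of the Laplacian onto $\cN$. Its entries are $O(r^2)$. Orient the edges, and let $Y(e,e')$ be the difference of $g_0$ along $e$ in the first variable and along $e'$ in the second.

Let $S$ be a set of edges not incident to nodes. Give each $e\in S$ weight $1+y_e$ and all other edges weight $1$. The coefficient of $\prod_{e\in S}y_e$ in $Z_\sigma$ counts the groves of type $\sigma$ that contain $S$. In $M(I,J)$, the same coefficient is $(-1)^{|S|}$ times the determinant of the Laplacian minor bordered by the incidence vectors of $S$. The block of non-node vertices has determinant $Z_0$. Eliminating it gives
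\begin{equation}\label{eq:det}
\Pr[S\subseteq\Gamma]=(-1)^{|S|}\frac{Z_0}{Z_\sigma}\sum_\pi a_\pi\det
\begin{pmatrix}\Xi_{ij}&\nabla h_i(e')\\ \nabla h_j(e)&-Y(e,e')\end{pmatrix},
\end{equation}
where $i\in\cN\setminus\min\pi$, $j\in\cN\setminus\max\pi$ and $e,e'\in S$.

\begin{lemma}\label{lem:form}
In both cases of Theorem~\ref{thm:smooth}, for $0\le t\le cr$, the function $\psi(t)$ is a linear combination of determinants of order $O(d\rho^2)$. The coefficients do not depend on $t$, and their absolute values sum to at most $\exp(C(d^3+\rho^2))$. Each entry is a constant plus a signed sum of $O(1)$ functions of the form $h_i(x+t\mathbf e)$ or $u(x+t\mathbf e,y+t\mathbf e)$. Here $\mathbf e=z_1-z_0$ and $x,y\in B(z,\rho+1)$.
\end{lemma}

\begin{proof}
In case (a), the event depends on $O(\rho^2)$ edges. By inclusion--exclusion, its indicator is a combination of indicators $\mathbf 1[S\subseteq\Gamma]$ with coefficients summing in absolute value to $e^{O(\rho^2)}$. Apply \eqref{eq:det} to the translates of each $S$, and use $Z_0/Z_\sigma\le e^{d^2}$. There are no mirror images in \eqref{eq:green}, so the contribution of $\mathfrak a$ to $Y$ does not depend on $t$.

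In case (b) the mirror images do depend on $t$, so we must avoid $Y$. Kirchhoff's formula, applied given $\Sigma$, yields
\[
\psi(t)=\bigl(R_0(f_t)-\Pr[f_t\in\Gamma]\bigr)+\Pr[f_t\in\Sigma].
\]
In \eqref{eq:det} with $S=\{f_t\}$, the coefficient of $Y(f_t,f_t)=R_0(f_t)$ is exactly $1$, by the case $S=\emptyset$. So the first bracket is a combination of the same determinants with $Y$ replaced by $0$.

For the second term, add $z_t$ and $z_{t+1}$ as nodes. They lie on the outer face, in a gap of the cyclic order that does not depend on $t$. Make them the last two nodes. Deleting $f_t$ is a bijection from the groves of type $\sigma$ with $f_t\in\Sigma$ to the groves of certain types $\sigma'$. These are the types in which all blocks meet $\cN$, the two new nodes lie in different blocks, and merging those blocks induces $\sigma$ on $\cN$. There are at most $4^{d+2}$ of them.

By the last assertion of Lemma~\ref{lem:invert}, only minors $M(I,J)$ with $I\subseteq\cN$ occur in $Z_{\sigma'}$. Deleting a column $x\in J\setminus\cN$ has the same effect, up to sign, as adjoining the unit row $\delta_x$. Now eliminate all vertices outside $\cN$. This expresses $M(I,J)$ as $\pm Z_0$ times a determinant with columns $j\in\cN\setminus J$. Its rows are $(\Xi_{ij})_j$ for $i\in\cN\setminus I$ and $(h_j(x))_j$ for $x\in J\setminus\cN$. The sign does not depend on $t$.
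\end{proof}

\subsection{Polynomial Approximation}

Let $\theta(t)$ be an entry in Lemma~\ref{lem:form}. After reflection, $h_i$ is harmonic on the square of radius $r/2$ about $z$, and $u$ is harmonic there in each variable. So the $i$th differences of $\theta$ are at most $s^C(Ci/r)^i$.

Take $i=d^4\rho^2$. Newton's interpolation formula gives a polynomial of degree less than $i$ that approximates $\theta$ at the integers of $[0,cr]$ with error at most
\[
\binom{cr}{i}s^C(Ci/r)^i\le s^Ce^{-i},
\]
provided that $c$ is small enough.

Substitute these polynomials into the determinants. The entries are at most $s^C$, so the total error is at most $\exp(Cd^3+Cd\rho^2\log s-i)\le1/s$. Thus $\psi$ is within $1/s$ of a polynomial $P$ of degree $q=O(d^5\rho^4)$ at these integers. Note that $q^2\le r^{1/4}$.

Since $0\le\psi\le1$, we have $|P|\le2$ at these integers. Let $M$ be the maximum of $|P'|$ on $[0,cr]$. Then $|P|\le2+M$ on the whole interval. Markov's inequality for polynomials gives
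\[
M\le\frac{2q^2}{cr}(2+M),
\]
so $M=O(q^2/r)=O(r^{-3/4})$. Over an interval of length $\sqrt r$, the function $\psi$ therefore changes by $O(r^{-1/4})$. This proves Theorem~\ref{thm:smooth}.\qed

\section{Existence of Absorbing Plans: Proof of Theorem~\ref{thm:absorb}}\label{sec:absorb}

This section is deterministic. We choose a region $U$ around $\cC$ and redraw all districts that meet it. The large parts of these districts outside $U$ must be completed to exact sizes, so each receives its own channel into $U$. The rest of $U$ is then divided up along one long tour.

\subsection{Technical Lemmas}

By Menger's theorem, each dyadic square $b$ has a set of at most $4j(b)$ edges of $F$, within distance $2$ of $3b$, that separates $b$ from $V\setminus3b$ in $F$. To \emph{use} $b$ is to delete these edges. All squares that we use lie in tiles that are good or in $\cC$, and there are $O(N)$ such tiles. Since $j\le\Lambda+j^2\mathbf 1[j>\Lambda]/\Lambda$,
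\begin{equation}\label{eq:cost}
\text{using $n_0$ squares deletes at most }4\Lambda n_0+CE^*/\Lambda\text{ edges.}
\end{equation}
The components of what remains of $F$ are called \emph{atoms}. The new districts will be connected unions of atoms.

\begin{lemma}[Growth]\label{lem:grow}
Let $\lambda$ be a positive function that varies by at most a factor $2$ within distance $C\lambda(x)$ of each $x$. Let some disjoint connected groups of atoms be given. Suppose that each atom in a set $\mathcal X$ is joined to a group by a chain of adjacent unassigned atoms, of total diameter at most $\lambda$. Then atoms of these chains can be added to the groups so that $\mathcal X$ is covered and the groups stay connected. Each added atom is within distance $O(\lambda)$ of its original group.
\end{lemma}

\begin{proof}
Cover the plane by boxes of side comparable to $\lambda$. The chains starting in a box stay in a bounded dilate of it. Color the boxes with $O(1)$ colors so that dilates of the same color are not adjacent. Treat the colors in turn. For each box, repeatedly add an atom of its chains to an adjacent group. Each round extends a group by distance $O(\lambda)$.
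\end{proof}

\begin{lemma}[Exact splitting]\label{lem:split}
Let $A,A',X$ be disjoint connected sets, where $X$ has diameter $O(w\log s)$ and is a union of atoms of diameter at most $w$. Suppose that $X$ is adjacent to both $A$ and $A'$, and that all its outside neighbors lie in $A\cup A'$. Let $0\le t\le|X|$. After using $O(\log s)$ more squares and deleting $O(1)$ more edges, the atoms of $X$ can be divided between $A$ and $A'$ so that both stay connected and $A$ gains exactly $t$ vertices.
\end{lemma}

\begin{proof}
Suppose that the atoms of $X$ have diameter at most $\lambda$. Contract each of them, contract $A$ and $A'$, and add an edge $AA'$. Neither $A$ nor $A'$ is a cut vertex.

If an atom is a cut vertex, then whatever it separates from $AA'$ is a subset of $X$ with no other neighbors in $G$. This subset lies in the bounding box of the atom, so we may merge it with the atom without increasing the diameter. After all such merges the graph is $2$-connected.

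Take an $st$-numbering from $A$ to $A'$. Let $X'$ be the part in which the count $t$ is reached. Give the earlier parts to $A$ and the later parts to $A'$. The hypotheses now hold for $X'$, which has diameter at most $\lambda$. Using $O(1)$ squares cuts $X'$ into atoms of diameter at most $\lambda/2$, and we repeat. When $\lambda$ is bounded, we cut into single vertices instead. These are never cut vertices, because $G$ is $2$-connected, so the process ends.
\end{proof}

\subsection{The Region and Its Tips}

For $\beta\in\cC$, let $Q_\beta$ be the lattice square about the center of $\beta$, \emph{with its four corner vertices removed}, of radius
\[
(6+10^{-4}\kappa_\beta)\ell+\tau+\xi_\beta .
\]
Here $\kappa_\beta\in\{1,\dots,400\}$ encodes the position of $\beta$ modulo $20$. We will choose $\tau\in[0,10^{-5}\ell]$ and $\xi_\beta\in[0,w]$. Put $U=V\cap\bigcup_\beta Q_\beta$, and let $\partial U$ be the set of vertices of $U$ with a neighbor in $V\setminus U$.

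The set $U$ is connected, and all tiles within distance $\ell$ of $\partial U$ are good. If $U\ne V$, then $n\ge\ell$ and $|U|\ge cN\ell^2$. Moreover, in that case any two parallel sides of nearby squares, or of a square and $G$, are at least $c\ell$ apart. So at scales below $c\ell$, the set $U$ looks like a plane, a half-plane, a quadrant or the complement of a quadrant. If $U=V$, then everything below that concerns $\partial U$ is vacuous.

Use all squares of side $w/4$ within distance $7\ell$ of the tile centers of $\cC$. Call the deleted edges and the resulting atoms \emph{coarse}. Coarse atoms near $U$ have diameter at most $w$.

A district is \emph{touched} if it meets $U$. A component of $F-U$ in a touched district is \emph{heavy} if its diameter exceeds $w$, and \emph{light} otherwise.

\begin{lemma}\label{lem:tips}
For every $\tau$, the $\xi_\beta$ can be chosen so that each heavy component $P$ has an $F$-edge to a vertex $a(P)\in\partial U$, with the vertices $a(P)$ pairwise at distance more than $10K$. Each $a(P)$ is within distance $w$ of an endpoint in $P$ of a coarse edge.
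\end{lemma}

\begin{proof}
Take each endpoint $x$ of a coarse edge within distance $5w$ of a possible position of $\partial U$, and each of the $O(1)$ nearby squares $Q_\beta$. Mark the $F$-path from $x$ to a vertex of its coarse atom that is among the first to enter $Q_\beta$ as the radius grows. These paths lie in good tiles, so there are $O(d^2)$ of them near any one square.

Choose the $\xi_\beta$ one at a time. Exclude a radius if any of the following holds:
\begin{enumerate}
\item[(i)] one of these coarse edges has exactly one endpoint in $Q_\beta$;
\item[(ii)] the boundary of $Q_\beta$ passes within $10K$ of the point where a marked path first enters a square already chosen;
\item[(iii)] two marked paths start outside $Q_\beta$, are disjoint before entering it, and first enter it within $10K$ of each other.
\end{enumerate}
The first two conditions exclude $O(d^2K)$ radii. For (iii), fix two paths and consider the smallest radius that they exclude. Their initial segments for this radius are disjoint. Every larger excluded radius gives a vertex of the first segment within $11K$ of the second, and each vertex arises for at most two radii. There is no hugging pair, so the two paths exclude $O(\Lambda d)$ radii. In total, $O(\Lambda d^5)\ll w$ radii are excluded, and a choice remains.

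Now let $P$ be heavy. It has an $F$-edge into $U$, which by (i) lies in a coarse atom. Since $P$ is not contained in that atom, this edge is joined within $P$ and the atom to an endpoint $x\in P$ of a coarse edge. The atom meets some $Q_\beta$, so a marked path from $x$ enters $U$. Let $a(P)$ be its first vertex in $U$. Conditions (ii) and (iii) give the separation.
\end{proof}

Call the vertices $a(P)$ \emph{real tips}. Add \emph{dummy tips} on $\partial U$ so that consecutive tips are between $K$ and $w$ apart and are never both real, and so that every vertex of $\partial U$ is within $w$ of a tip. Wherever $\partial U$ ends on a side of $G$, add one more dummy tip in $U$ on that side, at distance $5K$ from the end.

It remains to choose $\tau$. Call a square of side $w/4$ \emph{peripheral} if it is within $10w$ of the set $\partial U$ obtained with all $\xi_\beta=0$. There are $\Omega(L)$ multiples of $w$ available for $\tau$, and each square is peripheral for $O(1)$ of them. A good tile has $\sum(j(b)+1)^2\le Cd$, summed over its squares of side $w/4$. So for some $\tau$, this sum over all peripheral squares is at most $CNd/L$.

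The number of tips in a box of side $O(W)$ is at most $C\sum(j(b)+1)$, summed over $O(W/w)$ nearby peripheral squares. By Cauchy--Schwarz,
\begin{equation}\label{eq:tips}
\begin{aligned}
&\text{at most $\Lambda^{45}$ tips lie within distance $4W$ of any point, and}\\
&\#\{(a,a'):\ a,a'\text{ tips},\ |a-a'|\le4W\}\le C\,\frac Ww\cdot\frac{Nd}L=\frac{CNd}{\Lambda^3}.
\end{aligned}
\end{equation}
The second count includes $a=a'$, so it also bounds the number of tips.

\subsection{Cells, Atoms and Corridors}

Fix a large constant power of two $q$, a small constant $\varepsilon$, and a constant $\delta\ll1/q$. Define a local length scale $\phi$ by
\[
\frac\varepsilon{\phi(x)}=\frac1{w\log s}+\sum_{\text{tips }a}\Bigl(\frac1{|x-a|+\log s}-\frac1{2W}\Bigr)_+ .
\]
It has the following properties.
\begin{itemize}
\item It is $2\varepsilon$-Lipschitz. Indeed, by the first part of \eqref{eq:tips}, the slope of the right side is at most twice its square.
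\item It is at least $\frac12\varepsilon\log s$, because the tips are $K$-separated and locally lie on $O(1)$ lines.
\item It is at most $2\varepsilon(|x-a|+\log s)$ within distance $W/2$ of a tip $a$. It equals $\varepsilon w\log s$ at distance more than $2W$ from all tips.
\item By the second part of \eqref{eq:tips}, the sum of $\phi^{-2}$ over the $3w$-neighborhood of $U$ is $O(NL^2+Nd\Lambda^{-3}\log s)$.
\end{itemize}

\paragraph{Cells.} In a translate of the dyadic grid, let the \emph{cells} be the maximal squares whose side is at most $\phi/100$ throughout. Touching cells have sides in ratio at most $2$. Divide each cell into $16\times16$ \emph{subcells}, each subcell into $4\times4$ \emph{minicells}, and each minicell into $q\times q$ \emph{microcells}.

Let $p$ be the side of a subcell where $\phi=\varepsilon w\log s$. Choose the translate so that the points of $y+p\Z^2$ are the centers of such subcells, up to rounding. Call the boxes $B(x,5w)$ in the theorem \emph{protected}. They are at distance at least $4\ell$ from $V\setminus U$.

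The \emph{depth} of a vertex is its distance to $\Z^2\setminus U$. The set of vertices of depth at least $\phi$ is connected, since moving diagonally inward increases the depth faster than $\phi$. The \emph{core} is the union of the cells that meet this set. It is connected, and its vertices have depth at least $0.9\phi$.

\paragraph{Atoms.} Use enough squares that every atom coming within distance $3w$ of $U$ has diameter at most $\min(w,\delta\phi)$. This takes $O(NL^2+Nd\Lambda^{-3}\log s)$ squares. Delete all edges within distance $K$ of a tip, so that the atoms there are single vertices. Delete at most one more edge per real tip so that no atom meets two heavy components.

Finally, merge the atoms that meet any one protected box into a single atom. Its diameter is at most $13w\ll\delta\phi$.

\paragraph{Blobs.} We approximate each microcell $S$ of the core by a connected union of atoms, its \emph{blob}. Start with the union of the atoms contained in $S$, and take the component of the center. For two microcells that share a side, join their centers by a path through the middle of that side. Add the unassigned atoms on this path to the two blobs, keeping each connected. Different paths involve different unassigned atoms. Then cover all remaining atoms that meet the core by Lemma~\ref{lem:grow}.

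Microcells that share a side now have adjacent blobs. Each blob lies within $O(1)$ microcells of its own microcell, where the constant does not depend on $q$. Within distance $K/2$ of a tip, each blob equals its microcell.

\paragraph{Corridors.} A \emph{corridor} is a sequence $S_1,S_2,\dots$ of distinct subcells, or of distinct minicells, of the core, in which consecutive squares share a full side of the smaller one. Let $V_i$ be the union of the blobs of $S_i$.

Consider a square $S_i$ other than the first and the last. Its \emph{rim} is the part within $1/100$ of its side length from its boundary. Two \emph{gates} cross the rim, along the middle tenth of the segments shared with $S_{i-1}$ and $S_{i+1}$. Let the \emph{lane} $X_i$ consist of the blobs of the microcells in the gates or off the rim. The rest of $V_i$ forms two \emph{banks}. For large $q$:
\begin{itemize}
\item The lane and the two banks are connected, and each is adjacent to its counterpart in the neighboring squares. The lane is adjacent to both banks.
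\item All neighbors of $X_i$ lie in $V_{i-1}\cup V_i\cup V_{i+1}$.
\item We have $|X_i|\ge0.9|S_i|$, and the banks have at most $|S_i|/20$ vertices together.
\end{itemize}
We will sometimes attach $O(|S_i|)$ extra vertices to the banks, keeping them connected.

\begin{lemma}[Advancing along a corridor]\label{lem:advance}
Let $A$ be connected, contain $V_{h}$, and be disjoint from $V_{h+1},V_{h+2},\dots$. Suppose that these later sets contain at least $t+s$ vertices. With one application of Lemma~\ref{lem:split}, we can add exactly $t$ of their vertices to $A$, keeping it connected.

For some $i\le i'$, the sets $V_{h+1},\dots,V_{i-1}$ are taken entirely and those after $V_{i'}$ are untouched. What remains of $V_i\cup\dots\cup V_{i'+1}$ is connected and has $o(s)$ vertices. Only a lane is split. If there are no extra vertices, then $i'\le i+1$.
\end{lemma}

\begin{proof}
Add whole sets $V_{h+1},V_{h+2},\dots$ until some $V_i$ does not fit. Then add whole lanes $X_i,X_{i+1},\dots$ until some $X_{i'}$ does not fit. Each lane is a constant fraction of its $V$-set, so the sets involved have $O(w^2\log^2s)=o(s)$ vertices. In particular, the corridor does not run out.

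Apply Lemma~\ref{lem:split} to $X_{i'}$, taking for $A'$ the union of $V_{i'+1}$ and the banks of $V_i,\dots,V_{i'}$. Without extra vertices, $X_{i+1}$ is larger than the banks of $V_i$, so $i'\le i+1$.
\end{proof}

\subsection{Channels}

Each tip $a$ is the apex of an axis-parallel quadrant that stays in $U$ up to distance $2W$. The \emph{cone} of $a$ is the middle third of this quadrant, by angle. A point of the cone at distance $t\le W$ from $a$ has depth at least $t/2$.

The \emph{connector} of $a$ starts at $a$, takes one step inward, and follows a staircase parallel to the diagonal of the quadrant until it is adjacent to the core. Its length is $O(\log s)$. Because we removed the corner vertices, no vertex of the connector other than $a$ has a neighbor in $V\setminus U$. The next vertex of the staircase lies in the \emph{entry cell} and the \emph{entry subcell} of $a$.

Write $h(x)$ for the distance from $x$ to $V\setminus U$.

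\begin{lemma}\label{lem:menger}
There are disjoint paths of core cells, one from each entry cell to a cell that meets $\{h\ge W/4\}$.
\end{lemma}

\begin{proof}
By Menger's theorem, it suffices to show that any set $\mathcal S$ of cells meeting all such paths has at least as many cells as there are tips.

If $\mathcal S$ has a cell within $K/10$ of a tip, charge the tip to that cell. For any other tip $a$, choose a uniformly random ray of length $W$ in its cone. The entry cell is joined to this ray through core cells within $K/10$ of $a$, and from there on the ray stays in the core. So the ray meets a cell of $\mathcal S$ at distance more than $K/10$ from $a$. This cell has not been charged, since the cone stays farther than $K/10$ from all other tips.

The ray meets a given cell containing a point $x$ with probability $O(\phi(x)/|x-a|)$, and only if $|x-a|\le 1.1W$. By the definition of $\phi$, these probabilities sum over $a$ to $O(\varepsilon)\le1$. So the uncharged cells are at least as numerous as the remaining tips.
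\end{proof}

Stop each path at its first cell that meets $\{h\ge W/4\}$. Inside it, draw a corridor of subcells, the \emph{channel} of $a$. The channel starts at the entry subcell, leaves the boundary of the entry cell within two steps, and runs through the centers of the cells. It passes between cells at the middle of their shared side, and otherwise avoids their boundaries. We draw it so that it divides each cell it crosses into at most two connected parts.

The channels are disjoint slits, each attached to the outside of the core at one end only. In each crossed cell, both parts are joined to the parts in the next cell, and at the end of the slit they are joined to each other. Hence
\begin{equation}\label{eq:slit}
\text{removing any initial segments of the channels leaves the core subcells connected.}
\end{equation}

Where $W/8\le h\le W/4$, the first part of \eqref{eq:tips} gives $\phi\ge cW/\Lambda^{45}$. So each channel has at least $cW^2/\Lambda^{45}=c\Lambda^9w^2\gg s$ vertices.

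\subsection{Pieces and Walls}

For each heavy component $P$, its \emph{piece} initially consists of $a(P)$ and all atoms that meet $P$. The pieces are disjoint connected subsets of old districts. Inside $U$ they reach only to $h\le\delta\phi$. Within distance $K/2$ of a real tip, that tip is the only piece vertex in $U$. The other vertices of the real connectors are reserved.

For each dummy tip, its \emph{wall} initially consists of its connector. Call a vertex of a touched district \emph{shallow} if $h\le\phi/2$, and call an atom shallow if it contains such a vertex. Note that $\phi\le w$ within distance $3w$ of $\partial U$. We assign the remaining atoms outside the blobs in four steps.

\paragraph{Step 1: the band.} The \emph{band} consists of the vertices with $\phi/4\le h\le\phi/2$ and the shallow vertices of $U$ within $K/10$ of a real tip, excluding the real connectors.

Every band vertex is joined to a dummy connector by a path of diameter $O(w)$ whose atoms avoid the pieces, the real connectors and the blobs. To find it, move inward to $\{h\ge\phi/4\}$ if necessary. Then follow the band parallel to $\partial U$, away from the nearest real connector. The next connector is a dummy one. If the band ends first, on a side of $G$, continue along that side to the dummy tip placed there.

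By Lemma~\ref{lem:grow}, the walls can be grown to cover the band.

\paragraph{Step 2: long paths near $\partial U$.} Consider an unassigned shallow atom at which an $F$-path of diameter $100w$ starts that avoids all pieces. We claim that this atom is joined to a wall by a chain of unassigned shallow atoms of diameter $O(w)$.

This is clear if the path meets the band, which it must do before it can reach a real connector or a vertex that is not shallow. Otherwise the path stays within distance $w$ of $\partial U$, since its vertices outside $U$ lie in light components. It then has a stretch that crosses, from left to right, a $10w\times6w$ box centered on a straight part of $\partial U$, far from all corners. Say that $U$ is the upper half of this box.

Descend the middle column from the band to the stretch, starting at the last band vertex on the way. This segment gives the required chain unless it meets an atom that meets a heavy component $P$. Such an atom is small and is disjoint from the stretch. So $P$ has a vertex below $U$ but above the stretch. This vertex is enclosed between $U$ and one of the arcs that the stretch makes outside $U$. The component $P$ can cross neither, so it lies in the convex hull of that arc. But the arc belongs to a light component, so $P$ has diameter at most $w$. This contradiction proves the claim.

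Grow the walls to cover all such atoms.

\paragraph{Step 3: the other shallow atoms.} The unassigned shallow atoms now span a subforest of $F$ whose components have diameter at most $200w$. No such component is a whole district, so each has an $F$-edge to a piece or to a wall. Add it to that piece or wall. The pieces remain disjoint connected subsets of old districts.

\paragraph{Step 4: the gap outside the core.} Every remaining atom of a touched district lies in $U$, within distance $O(\phi)$ of the core. Moving diagonally inward joins it to a wall or a blob. Near a tip, where atoms are single vertices, we step around the connector and the first two subcells of the channel. Use Lemma~\ref{lem:grow} to add these atoms to the walls and to the blobs outside the channels. A blob gains $O(\phi^2)$ extra vertices, and only blobs at the edge of the core gain any.

\medskip
Each wall has diameter $O(w)$, and so has $o(s)$ vertices.

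\subsection{Completing the Plan}

\paragraph{Assigning sizes.} We must reproduce the sizes of the touched districts. If a touched district contains pieces, give its size to the largest of them. Every other piece has at most half of at most $2s$ vertices. So every other piece, and every wall, can be given any unused size. Enough sizes are available: if there are tips, then at least $|U|/2s\ge NL^2/\plog$ districts are touched, while there are only $O(NL^2/\Lambda)$ tips.

\paragraph{Completing pieces and walls.} Extend each piece or wall along its connector, and then through its entry subcell. In the entry subcell, follow an $st$-numbering from the entry vertex to a vertex adjacent to the next subcell. Stop if the assigned size is reached. Otherwise, finish along the channel by Lemma~\ref{lem:advance}.

In each case, the district uses an initial segment of its channel. What it leaves of the connector and of this segment has diameter $O(\phi)$ and is connected to the first unused subcell.

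\paragraph{The tour.} By \eqref{eq:slit}, the unused subcells are connected. In each of them, the twelve outer minicells form a cycle. Merge these cycles along a spanning tree of the unused subcells. To merge across a shared side, delete one edge from each of the two cycles there and insert two edges across the side. For equal subcells, delete the two middle edges. For unequal ones, delete the middle edge of the smaller and the edge facing it in the larger. No edge is needed twice, so we obtain a single cycle. Opening it gives a corridor of minicells.

Every atom that is still unplaced is joined to this corridor by a chain of diameter $O(\phi)$. Attach these atoms by Lemma~\ref{lem:grow}. They become extra vertices of the banks or of the two end sets, since all neighbors of the lanes are already in the corridor.

The corridor now contains all remaining vertices, and their number is the sum of the unused sizes. Start a district with $V_1$ and complete it by Lemma~\ref{lem:advance}. Start the next district with the connected remainder provided by that lemma, and continue. The last district takes everything that is left. It is connected and has the last unused size.

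\paragraph{The forest $F^+$.} Leave the untouched districts unchanged. In each new district, keep all edges of $F$ that it contains, and complete them to a spanning tree. The result $F^+$ is balanced, and all changes lie within distance $3s$ of $\cC$.

Each protected box lies in one atom. This atom is far from the channels. It is centered in a subcell, so it lies in no lane of the tour and is never split. This proves the second assertion of Theorem~\ref{thm:absorb}.

For the first assertion, note that a touched district either contains a heavy component or lies within distance $w$ of $U$. So there are $O(NL^2)$ touched districts, and each new district needs at most one application of Lemma~\ref{lem:split}. Altogether we have used $\plog\cdot NL^2$ squares. We have also deleted $O(K^2)$ edges per tip and $O(1)$ per new district. Since $\Lambda NL^2=Nd/\Lambda\le E^*/\Lambda$, the bound \eqref{eq:cost} shows that at most $\plog\cdot E^*/\Lambda$ edges were deleted. Every edge of $F\setminus F^+$ is among them, and $|F^+|=|F|$. This completes the proof.\qed

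\section{Conclusion}

On square grids, the exactly balanced spanning tree distribution separates any two adjacent precincts with probability polynomially small in the district size, whatever the number of districts. Two questions remain.

The first is the true exponent. Loop-erased random walk has growth exponent $5/4$ \cite{Kenyon}. This suggests that a district has perimeter about $s^{5/8}$, and that the separation probability is $O(s^{-3/8})$ uniformly in $k$. Our exponent is far smaller, and our constants are not meant for practical use.

The second is the extension to irregular planar graphs. Theorem~\ref{thm:smooth} uses the translation symmetry of the lattice, and a replacement for it would be needed on precinct graphs.

\appendix
\section{Proof of Lemma~\ref{lem:ust}}\label{app:ust}

The events in (a)--(c) are increasing. By domination, it suffices to bound them for the UST of a rectangle that contains the relevant edges.

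\paragraph{(a) Many crossings.} A path from $b$ to $V\setminus3b$ crosses one of four rectangles between these two squares. So one of the rectangles has $j=\lceil t/4\rceil$ disjoint crossings. Say that it has $a$ columns and $h\le3a$ rows, and is crossed from left to right.

Fix the left endpoints $I$ and the right endpoints $J$, in at most $h^{2j}$ ways. Deleting $j-1$ edges from the tree leaves a forest in which each component contains one vertex of $I$ and one of $J$. By planarity, all such forests induce the same bijection, so there are $|M(I,J)|$ of them. The probability for this choice of endpoints is thus at most $(2ah)^j|M(I,J)|/\spt$, where $\spt$ counts the spanning trees of the rectangle.

Add a small $\mu>0$ to the diagonal of the Laplacian. By Jacobi's identity, the minor becomes $\pm\det(\Delta+\mu)$ times the minor of $(\Delta+\mu)^{-1}$ on $I\times J$. Between the two end columns, separation of variables gives
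\[
(\Delta+\mu)^{-1}(x,y)=\sum_{i=0}^{h-1}\lambda_i\,v_i(x)v_i(y),\qquad
\lambda_i=\frac1{2\tanh(\kappa_i/2)\sinh(a\kappa_i)} .
\]
Here the $v_i$ are orthonormal eigenvectors of the path on $h$ vertices, and $2\cosh\kappa_i=2+\mu+4\sin^2(\pi i/2h)$.

As $\mu\to0$, we have $\det(\Delta+\mu)\sim\mu\,ah\,\spt$ and $\lambda_0\sim1/(a\mu)$. For $i\ge1$ we have $\kappa_i\ge ci/h$, and so $\lambda_i\le Che^{-ci}$. Expand the minor by Cauchy--Binet. Minors of an orthogonal matrix are at most $1$ in absolute value, and only the terms containing $\lambda_0$ survive in the limit. Hence $|M(I,J)|/\spt\le(Ch)^{Cj}e^{-cj^2}$.

The total is $s^{Ct}e^{-ct^2}$. This proves (a), since $t>\Lambda\gg\log s$.

\paragraph{(b) Hugging.} Suppose that the path $\gamma$ has $\Lambda d$ vertices within $11K$ of the disjoint path $\gamma'$. The tree path from one of the two ends of $\gamma$ to $\gamma'$ contains at least half of these vertices. Fix that end and the ends of $\gamma'$, in at most $s^3$ ways.

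In Wilson's algorithm, generate $\gamma'$ first. The walk from the chosen end of $\gamma$ must then visit $\Lambda d/2$ distinct vertices within $11K$ of $\gamma'$ before hitting $\gamma'$. From any such vertex, it hits $\gamma'$ within $K^2$ steps with probability at least $c/K^2$. It has at least $\Lambda d/(4K^2)$ successive chances to do so. The probability is therefore at most $s^3\exp(-c\Lambda d/K^4)\le s^{-100}e^{-d}$.

\paragraph{(c) Arms.} If $x$ is $\rho$-armed, then one of the $O(\rho^{1/4})$ edges $f$ meeting $B(x,\rho^{1/8})$ splits the tree into two parts of diameter at least $\rho/2$. Consider the dual tree, rooted at the outer face, and its branches from the two faces beside $f$. Together with the dual edge of $f$, they separate the two parts. So one branch travels distance $c\rho$ before it meets the other branch or the outer face.

Generate the other branch first. Together with the exterior of the rectangle, it forms an unbounded connected set next to the start of the second walk. Beurling's estimate bounds the probability by $C\rho^{-1/2}$. Now sum over $f$.

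\paragraph{(d) Bare paths.} Root the dual tree at the outer face. A bare path of diameter $t$ lies in the dual tree and consists of at most two segments directed toward the root. So the branch from one of $O(w^2)$ faces stays bare until it reaches distance $t/4$ from its start.

This branch is a loop-erased random walk. Given its past, it steps to a neighbor $y$ with probability proportional to $\eta(y)$, the probability that a walk from $y$ reaches the root before hitting that past \cite{LL}. If $y$ is joined to $y'$ by a path of bounded length that avoids the past, then $\eta(y)\ge c\,\eta(y')$.

Consider the first time the branch reaches a given distance from its start. Say that it is then on the right side of the corresponding square. Apart from its current position, its past lies strictly to the left. Prescribe the steps right, up, right, down. If necessary, precede them by one more step to the right, so that the vertex enclosed by the last three steps is even.

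At each of these steps, the prescribed neighbor is joined to every other available neighbor by a bounded path that avoids the past. So with probability at least $c$, the branch follows the prescription until it completes it or reaches the root. If it completes it, three edges at the enclosed even vertex are absent from the tree. That vertex is then a leaf, and the branch is not bare.

Applying this at distances $10,20,30,\dots$ gives the bound $e^{-ct}$ for each starting face.\qed

\end{document}
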